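\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}

\title{Using a periodic core to navigate entropy-compressed labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ga\'nczorz: a tree with $n$ nodes, labeled from an alphabet of size $\sigma\le n^{1-\alpha}$, can be stored in its $k$-th order mixed entropy plus $\Oh(n(k\log\sigma+\log\log_\sigma n)/\log_\sigma n)$ bits, so that navigation takes constant time.
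The original proof contracts clusters of nodes and then builds separate structures to recover child ranks, depths and level ancestors.
We contract nothing. We keep an unlabeled subtree of the input, its \emph{core}, whose parenthesis sequence consists of few periodic runs and therefore fits in the redundancy.
Each query reduces to table lookups and to the same query on the core.
The entropy bound follows from one random experiment.
As a by-product, level ancestor queries no longer need an additional $\Oh(n(\log\log n)^2/\log_\sigma n)$ bits.
\end{abstract}

\section{Introduction}
Labeled trees, such as XML documents, are often far more regular than arbitrary trees, and we would like to compress them while still being able to walk through them.
Ferragina et al.~\cite{FLMM} measured the regularity of labels by the $k$-th order entropy $H_k(L)$, in which a label is predicted from the labels of its $k$ nearest ancestors.
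Jansson et al.~\cite{JSS} measured the regularity of the shape by the entropy $H(\T)$ of node degrees.

Ga\'nczorz~\cite{Gan} introduced mixed entropies, which account for the dependence between labels and degrees, and attained them with constant-time queries~\cite[Theorem~12]{Gan}.\footnote{Theorem numbers and comparisons refer to the arXiv version of~\cite{Gan}.}
He splits the tree into small clusters and compresses the string of clusters with a zeroth-order coder.
Most of the proof is spent on navigating the contracted tree.
It needs degree sequences to match child clusters with their parent nodes, partial sums for child ranks, and signed partial sums for depths.
Level ancestors need a weighted ancestor structure built on a second clustering, and this structure raises the redundancy.

Later, Hucke et al.~\cite{HLScomp} compared the measures and showed that one of the three bounds of~\cite{Gan} implies the others.
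Other related work concerns unlabeled trees~\cite{Tsur,MNSW,HCJ} or codes without constant-time queries~\cite{HLSgram}.
We know of no other proof of the theorem.

\paragraph{Our contribution}
We prove the theorem in full (Theorem~\ref{thm:main}) without the cluster tree or any of the structures built on it.
Our clusters have at most one node below which the tree continues.
In each cluster we select the roots and the path to that node.
The selected nodes form a subtree, the core, which preserves depths, ancestors and the order of siblings wherever a query leaves a cluster.
The core may have $\Theta(n)$ nodes, but a cluster adds only three periodic runs to its parenthesis sequence.
So the core is cheap to store by itself, and a standard index for parentheses navigates it.
Level ancestors then cost nothing extra, which answers a question from~\cite[Appendix~A]{Gan}.

We use three published data structures: a compressed array~\cite{Pat}, a compressed bit vector~\cite{RRR} and an index for parentheses~\cite{NS}.
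The original proof relies on the same three papers, and we use none of its lemmas.

Several ideas are borrowed.
Coding clusters as letters and bounding their entropy by Gibbs' inequality is the plan of~\cite{Gan}, where it is also suggested that~\cite{NS} could make level ancestors cheaper.
Clusters with one lower boundary node go back at least to Farzan and Munro~\cite{FM}.
Tsur~\cite{Tsur} works with such clusters and with a skeleton of heavy nodes, and both he and Hamada et al.~\cite{HCJ} use that a cluster occupies two intervals of a traversal.
Random tree processes serve to bound code lengths in~\cite{HLSgram,MNSW}.
Running an index over a compressed string is a technique of Sadakane and Grossi~\cite{SG}, applied to trees in~\cite{JSS}.
To our knowledge, the reduction to a periodic core is new.

\section{Definitions}\label{sec:def}
Throughout, $\T$ is a rooted ordered tree with $n$ nodes and labels from $\{1,\ldots,\sigma\}$.
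We assume that $\sigma\ge2$ (a unary alphabet is treated as binary) and that $n$ exceeds a suitable constant.
A node is its own ancestor and descendant, unless we say \emph{proper}.
Logarithms are binary, and the model is the word RAM with $\Theta(\log n)$-bit words.
The \emph{parenthesis sequence} of a tree is written by a depth-first traversal, with $\op$ on entering a node and $\cl$ on leaving it.

The query \proc{child}$(v,i)$ returns the $i$-th child of $v$, \proc{childrank}$(v)$ the number of siblings to the left of $v$, and \proc{level\_ancestor}$(v,i)$ the ancestor at distance $i$.
The queries \proc{label}, \proc{degree}, \proc{parent}, \proc{firstchild}, \proc{nextsibling}, \proc{depth} and \proc{lca} (lowest common ancestor) have their usual meaning.

\subsection{Entropy of strings and trees}
If a letter $a$ occurs $t_a$ times in a string $W$, then $|W|H_0(W)=\sum_a t_a\log(|W|/t_a)$.

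A node $v$ has a label $l_v$, a number of children $d_v$ and a \emph{context} $K_v$.
The context consists of the last $k$ labels on the path from the root to the parent of $v$, or of all of them if there are fewer.
We write $\prob$ for probabilities concerning a uniformly random node of $\T$.

\paragraph{Label, tree and mixed entropies}
The measures of~\cite{FLMM,JSS,Gan} are
\begin{align*}
nH_k(L)&=-\sum_v\log\prob(l_v\mid K_v), & nH(\T)&=-\sum_v\log\prob(d_v),\\
nH_k(L|\T)&=-\sum_v\log\prob(l_v\mid K_v,d_v), & nH_k(\T|L)&=-\sum_v\log\prob(d_v\mid K_v,l_v).
\end{align*}

\paragraph{Joint entropy}
We only need to attain $E_k=-\sum_v\log\prob(l_v,d_v\mid K_v)$, because of the following known consequence of the chain rule.

\begin{lemma}[cf.~\cite{HLScomp}]\label{lem:chain}
$E_k=nH_k(\T|L)+nH_k(L)\le nH(\T)+nH_k(L|\T)\le nH(\T)+nH_k(L)$.
\end{lemma}

\section{Tree clustering}\label{sec:cluster}
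\paragraph{Clustering}
Fix an integer $1\le m\le n$ and number the nodes $0,\ldots,n-1$ in preorder.
A node is \emph{sampled} if $m$ divides its number.
It is \emph{heavy} if it has a sampled descendant, and \emph{light} otherwise.
A \emph{port} is a node that is sampled or has at least two heavy children.

Split the children of each port into \emph{groups} by cutting after every heavy child.
The root of $\T$ is a group of its own.
Each group defines a \emph{cluster}: a node joins the cluster of its lowest ancestor that lies in a group.

\begin{lemma}\label{lem:cluster}
The clustering has the following properties.
\begin{enumerate}[(C1)]
\item The number $N$ of clusters is at most $8n/m$.
\item A cluster has at most $2m-1$ nodes.
\item A cluster is a forest whose roots are the members of its group. It has at most one port, which is a leaf of this forest. Each of its other nodes has all its children in the cluster.
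\item The heavy nodes of a cluster with a port form the path from its last root to the port, called the \emph{spine}. A cluster without a port has no heavy nodes.
\end{enumerate}
\end{lemma}

\paragraph{Building the core}
We now prune each cluster to its roots and its spine.

\begin{definition}[Core]
The \emph{core} $\A$ is the unlabeled ordered subtree of $\T$ formed by the heavy nodes and the children of ports.
\end{definition}

The parent of a core node is heavy, so the core contains all ancestors of its nodes.

\begin{lemma}\label{lem:core}
The core nodes of each cluster are consecutive in the preorder of $\A$.
The parenthesis sequence $B$ of $\A$ is a concatenation of at most $3N$ runs, each a repetition of $\op$, of $\cl$, or of $\op\cl$.
\end{lemma}

We number the clusters in the order in which they appear in the preorder of $\A$.
The bit vector $F$ marks, in this preorder, the first core node of each cluster.

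\begin{example}
Take $m=5$ and the tree $0(1(2),\,3(4,5(6,7),8),\,9(10(11)))$.
Its ports are $0$, $5$ and $10$, and its clusters are $\{0\}$, $\{1,2,3,4,5,8\}$, $\{6,7\}$, $\{9,10\}$ and $\{11\}$.
The core omits $2$, $4$ and $8$. We get $F=110010101$, and the runs of $B$ are
\[
\op\quad\op\cl\quad\op\op\quad\op\cl\op\cl\quad\cl\cl\quad\op\op\quad\op\cl\quad\cl\cl\quad\cl\ .
\]
\end{example}

\section{Entropy estimation}\label{sec:entropy}
The \emph{type} of a cluster is its labeled ordered forest, with the port flagged if there is one.
Let $P$ be the string of the types of the $N$ clusters.

\begin{theorem}\label{thm:entropy}
For every $k\ge0$ we have $|P|H_0(P)\le E_k+N\bigl(k\log(\sigma+1)+2\log(2m)\bigr)$.
\end{theorem}

The proof grows a random forest from the statistics of $\T$ and applies Gibbs' inequality to the distribution of the result.

\begin{lemma}[Gibbs' inequality, see~\cite{CT}]\label{lem:gibbs}
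If $q$ assigns nonnegative weights of total at most $1$ to letters, then $|W|H_0(W)\le-\sum_i\log q(W[i])$ for every string $W$.
\end{lemma}

\section{Application: a compressed data structure for labeled trees}\label{sec:structure}
Let $\sigma\le n^{1-\alpha}$ for a constant $\alpha>0$, and put
\[
\lambda=\log_\sigma n,\qquad m=\max\{1,\lfloor\lambda/16\rfloor\},\qquad R=\frac{n\log(2m)}{m}.
\]
Then $m=\Theta(\lambda)$. Since $\lambda\ge1/(1-\alpha)$, we have $R=\Oh(n\log\lambda/\lambda)$.
Since $m\le\log n$, we have $n\log\log n/\log n=\Oh(R)$.
The structure has four parts:
\begin{enumerate}[(T1)]
\item tables for the types that occur in $P$;
\item the string $P$;
\item the bit vector $F$;
\item the sequence $B$ with an index.
\end{enumerate}

\paragraph{(T1): Tables}
There are at most $4^t\sigma^t(t+1)\le(8\sigma)^t$ types with $t$ nodes, so the number $g$ of types in $P$ is at most $2(8\sigma)^{2m-1}$.
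For $m=1$ this is $16\sigma$. For $m>1$ it is at most $\sigma^{8m}\le\sqrt n$.
We number these types and tabulate, for each of them, the answers to all queries inside the forest.
We also record which nodes are roots, which is the port, and the list of core nodes.
For each node we record its lowest core ancestor, the distance to it and, for a core node, its place on that list.
The type determines all this, and the tables take $\Oh(gm^2\log n)=\Oh(R)$ bits.

\paragraph{(T2): Encoding the types}
We use a weak form of P\v{a}tra\c{s}cu's locally decodable arithmetic code.

\begin{lemma}[\cite{Pat}]\label{lem:array}
A string $W$ of length $\Oh(n)$ with $g$ distinct letters, each of $\Oh(\log n)$ bits, can be stored in $|W|H_0(W)+\Oh(|W|+g\log n)$ bits with constant-time access to any position.
\end{lemma}

By Theorem~\ref{thm:entropy} and (C1), $P$ takes $E_k+\Oh(nk\log\sigma/m+R)$ bits.
The encoding does not depend on $k$, so this holds for all $k$ at once.

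\paragraph{(T3): Encoding the cluster boundaries}
We pad $F$ with zeros to length $n$.

\begin{lemma}[\cite{RRR}]\label{lem:rrr}
A bit vector of length $n$ with $N$ ones can be stored in $\log\binom nN+\Oh(n\log\log n/\log n)$ bits with constant-time rank and select.
\end{lemma}

By (C2), $N\ge n/(2m)$. Hence $\log\binom nN\le N\log(en/N)\le N\log(2em)$, and $F$ takes $\Oh(R)$ bits.

\paragraph{(T4): Encoding the core}
The index is the range min-max structure of Navarro and Sadakane.

\begin{lemma}[{\cite[Sections 4 and 5]{NS}}]\label{lem:index}
For an unlabeled ordered tree with at most $n$ nodes there is an index of $\Oh(n\log\log n/\log n)$ bits with the following property.
Given constant-time access to any $\log n$ consecutive symbols of the parenthesis sequence, it answers \proc{depth}, \proc{level\_ancestor}, \proc{lca}, \proc{degree}, \proc{child} and \proc{childrank} in constant time, for nodes identified by preorder rank.
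\end{lemma}

This is their static structure with the parentheses left as they are.
Its range min-max trees hold $\Oh(\log\log n)$ bits per $\Theta(\log n)$ parentheses, and the parts linking these trees take $\Oh(n/\log n)$ bits.
To lower the redundancy further, they re-encode the parentheses together with the trees; we omit that step.

Applying this index to $\T$ itself would not do.
It reads $\Theta(\log n)$ parentheses at a time, whereas a letter of $P$ describes only $\Oh(\log_\sigma n)$ nodes, and a separate copy of the shape can cost $\Theta(n)$ bits.
For the core, a separate copy is cheap.

\begin{lemma}\label{lem:runs}
The sequence $B$ can be stored in $\Oh(R)$ bits with constant-time access to any $\log n$ consecutive symbols.
\end{lemma}

\paragraph{Putting it all together}
We name the $j$-th node, in preorder, of the $i$-th cluster by the pair $(i,j)$; the root is $(1,1)$.
The tables lead from any node to its lowest core ancestor, and $F$ converts between names of core nodes and their ranks in $\A$.
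This is all the navigation we need.

\begin{theorem}\label{thm:main}
Let $\T$ be a labeled tree with $n$ nodes and $\sigma\le n^{1-\alpha}$, where $\alpha>0$ is a constant.
There is a representation of $\T$ that supports \proc{label}, \proc{degree}, \proc{parent}, \proc{firstchild}, \proc{nextsibling}, \proc{child}, \proc{childrank}, \proc{lca}, \proc{depth} and \proc{level\_ancestor} in constant time.
For every $k\ge0$, its size in bits exceeds each of
\[
nH(\T)+nH_k(L),\qquad nH_k(\T|L)+nH_k(L),\qquad nH(\T)+nH_k(L|\T)
\]
by at most
\[
\Oh\left(\frac{nk\log\sigma}{\log_\sigma n}+\frac{n\log\log_\sigma n}{\log_\sigma n}\right).
\]
\end{theorem}

The Appendix contains all remaining proofs, and also the version of the theorem for alphabets of size up to $n$.

\section{Conclusions and future work}
One nearly periodic subtree carries all the navigation between clusters.
This shortens the proof of the entropy bounds of~\cite{Gan} and removes the extra space for level ancestors.
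We have not revisited the slower and smaller structure of~\cite[Theorem~13]{Gan} or its label-related queries.
It would be interesting to know whether the core simplifies those as well.

\appendix
\begin{center}\Large Appendix\end{center}

\section{Proofs for Section~\ref{sec:def}}
\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $(K,l,d)$ be the context, label and degree of a uniformly random node. In terms of Shannon entropy,
\[
E_k/n=H(l,d\mid K)=H(l\mid K)+H(d\mid K,l)=H(d\mid K)+H(l\mid K,d).
\]
Dropping a condition cannot decrease entropy, so $H(d\mid K)\le H(d)$ and $H(l\mid K,d)\le H(l\mid K)$.
\end{proof}

\section{Proofs for Section~\ref{sec:cluster}}
\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Consider a group $r_1,\ldots,r_s$. Only $r_s$ can be heavy.
The subtree of a light node has no ports, so the subtree of a light $r_i$ lies wholly in the cluster.
A heavy node that is not a port has exactly one heavy child.
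Thus, if $r_s$ is heavy, following heavy children from $r_s$ leads along a unique path to a first port $p$, and all subtrees hanging from this path above $p$ are light.
The cluster therefore consists of the subtrees of $r_1,\ldots,r_s$, less the proper descendants of $p$ if $p$ exists.
This gives (C3) and (C4).

The subtrees of $r_1,\ldots,r_s$ fill an interval of the preorder.
Removing the subtree of $p$, if there is one, leaves at most two intervals.
They contain no port, hence no sampled node, so each has at most $m-1$ nodes.
Adding $p$ gives (C2).

The heavy nodes form a tree whose leaves are among the $\lceil n/m\rceil$ sampled nodes.
So fewer than $\lceil n/m\rceil$ nodes have two or more heavy children, and there are at most $2\lceil n/m\rceil$ ports.
Every cluster contains a port or comes from the last group of children of a port.
Hence $N\le4\lceil n/m\rceil\le8n/m$.
\end{proof}

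\begin{proof}[Proof of Lemma~\ref{lem:core}]
In $\A$, a light node is a leaf, and a heavy node that is not a port has its heavy child as its only child.
So a cluster without a port contributes one run of $\op\cl$ to $B$.
A cluster with $s$ roots and a spine of $h$ nodes contributes $s-1$ copies of $\op\cl$ directly followed by $h$ copies of $\op$ and, after the proper descendants of its port, $h$ consecutive copies of $\cl$.
In both cases no other opening parenthesis comes between those of the cluster.
\end{proof}

\section{Proofs for Section~\ref{sec:entropy}}
\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Consider the following experiment.
\begin{enumerate}
\item Choose, uniformly and independently, a word $K$ of at most $k$ labels and two numbers $s,j\in\{1,\ldots,2m\}$. There are at most $(\sigma+1)^k$ such words.
\item Start with $s$ roots and grow a forest in preorder.
On reaching a node, append the labels of its proper ancestors in the forest to $K$, top down, and let $K'$ be the last $k$ letters of the result (all of them, if there are fewer).
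Draw $(l,d)$ with probability $\prob(l,d\mid K')$ and label the node $l$.
If it is the $j$-th node reached, flag it as the port and give it no children. Otherwise give it $d$ children.
\end{enumerate}
The experiment fails if some $K'$ is not a context in $\T$, or if the forest grows to $2m$ nodes.
Let $q(\tau)$ be the probability that it produces the type $\tau$. Then $\sum_\tau q(\tau)\le1$.

Let $C$ be a cluster of type $\tau$. Its roots are siblings, so they have a common context.
Suppose that $K$ is this context, $s$ is the number of roots, and $j$ is the preorder position of the port in $C$, or $2m$ if there is no port.
Suppose also that each $v\in C$ in turn draws its true pair $(l_v,d_v)$.
By (C2) and (C3) this run rebuilds $C$, and at each node $v$ it has $K'=K_v$. Hence
\[
q(\tau)\ge\frac{1}{(\sigma+1)^k(2m)^2}\prod_{v\in C}\prob(l_v,d_v\mid K_v).
\]
Take logarithms, sum over the clusters, which partition $\T$, and apply Lemma~\ref{lem:gibbs}.
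\end{proof}

\begin{remark}
The same proof covers the clustering of~\cite{Gan}, which has $\Oh(n/m)$ clusters and ports in total but allows several ports in a cluster.
In place of one position $j$, draw positions from $\{1,\ldots,2m\}$ until $2m$ appears.
This adds $\log(2m)$ bits per port and, with Lemma~\ref{lem:chain}, gives the three estimates of~\cite[Theorem~5]{Gan} for $m\ge2$.
\end{remark}

\section{Proofs for Section~\ref{sec:structure}}
\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Let $w=\lceil(\log n)/2\rceil$. Pad $B$ with one more run to a multiple of $w$ and cut it into chunks of length $w$.
Store the string of chunks by Lemma~\ref{lem:array}. It has $\Oh(n/\log n)$ letters, at most $2\sqrt n$ of them distinct, and a read touches $\Oh(1)$ of them.

To bound its entropy, let $q$ be the distribution of a random chunk whose first two symbols are uniform, and in which each later symbol differs from the one two places earlier with probability $1/(2m)$.
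In $B$ such a difference can occur only at the first two positions of a run, so by Lemma~\ref{lem:core} it occurs at most $6N+2$ times.
As $-\log(1-\frac1{2m})\le\frac1m$, Lemma~\ref{lem:gibbs} bounds the entropy by
\[
\Oh(n/\log n)+(6N+2)\log(2m)+(2n+w)/m=\Oh(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (T1)--(T4) take $E_k+\Oh(nk\log\sigma/m+R)$ bits, which gives all three bounds by Lemma~\ref{lem:chain}.

For a node $(i,j)$ we read $P[i]$ and can then use the tables; this already answers \proc{label}.
By Lemma~\ref{lem:core}, the $t$-th core node of cluster $i$ has preorder rank $x=\mathrm{select}_1(F,i)+t-1$ in $\A$.
Conversely, $x$ determines $i=\mathrm{rank}_1(F,x)$ and then $t$.
So we can pass core nodes to the index of Lemma~\ref{lem:index} and name its answers in constant time.

Let $a(v)$ be the lowest core ancestor of $v$, and let $\delta(v)$ be its distance from $v$.
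Roots of clusters are in the core, so $a(v)$ lies in the cluster of $v$, and the tables give both values.

\smallskip\noindent
\proc{depth}$(v)$: add $\delta(v)$ to the depth of $a(v)$ in $\A$.

\smallskip\noindent
\proc{level\_ancestor}$(v,i)$: if $i\le\delta(v)$, use the tables. Otherwise ask $\A$ for the ancestor of $a(v)$ at distance $i-\delta(v)$.

\smallskip\noindent
\proc{lca}$(u,v)$: if $a(u)=a(v)$, both nodes are in one tree of one cluster, so use the tables. Otherwise ask $\A$ for \proc{lca}$(a(u),a(v))$.
Indeed, if the answer $z$ were outside the core, then so would be its descendants, and $a(u)=a(z)=a(v)$.
Thus $z$ is in the core, and it is an ancestor of both $a(u)$ and $a(v)$.

\smallskip\noindent
\proc{degree}$(v)$ and \proc{child}$(v,i)$: if $v$ is a port, all its children are in the core, so ask $\A$. Otherwise they are all in its cluster by (C3), so use the tables.

\smallskip\noindent
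\proc{childrank}$(v)$: if $v$ is a root of its cluster, it is in the core with all its siblings, so ask $\A$. Otherwise all its siblings are in its cluster by (C3), so use the tables.

\smallskip
Finally, \proc{parent}$(v)$ is \proc{level\_ancestor}$(v,1)$, \proc{firstchild}$(v)$ is \proc{child}$(v,1)$, and \proc{nextsibling}$(v)$ is \proc{child}$(\proc{parent}(v),\proc{childrank}(v)+2)$.
We detect that a requested node does not exist by \proc{depth} and \proc{degree}.
\end{proof}

The version for large alphabets, \cite[Theorem~15]{Gan}, follows too.
Its assumption $\sigma\le n$ below is automatic when the alphabet consists of the labels in use.

\begin{theorem}\label{thm:large}
For any $\sigma\le n$, Theorem~\ref{thm:main} holds with $\log\log n$ in place of $\log\log_\sigma n$.
\end{theorem}

\begin{proof}
For $\sigma\le\sqrt n$ apply Theorem~\ref{thm:main}. Otherwise the permitted redundancy is $\Theta(nk\log n+n\log\log n)$.
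Store the parenthesis sequence of $\T$ verbatim with the index of Lemma~\ref{lem:index}, in $\Oh(n)$ bits. It remains to store the labels in preorder.

Let $f_a$ be the number of occurrences of a label $a$, and call $a$ \emph{rare} if $f_a<\log n$.
Replace rare labels by a new letter $\#$ and store the resulting string, which has at most $n/\log n+1$ distinct letters, by Lemma~\ref{lem:array}.
By Lemma~\ref{lem:gibbs} with $q(a)=f_a/(2n)$ and $q(\#)=1/2$, this costs $\log(n/f_a)$ bits per occurrence of a non-rare $a$, plus $\Oh(n)$ in total.
List the occurrences of rare labels in an array, addressed by rank on a bit vector that marks them.
Each takes $\lceil\log\sigma\rceil\le\log(n/f_a)+\log\log n+1$ bits.
The total is $nH_0(L)+\Oh(n\log\log n)$, which suffices for $k=0$.
It is also $\Oh(n\log n)$, which suffices for $k\ge1$.
\end{proof}

\end{document}
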